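\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{P\Sigma}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\title{Whitehead modules and constraints on representations of the string motion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
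\maketitle

\begin{abstract}
We study the finite-dimensional complex representations of the string motion groups $\Sigma_n$, also called the loop braid groups, and of their pure subgroups $\PS_n$. Every classical braid group embeds in a compact unitary group. We prove that this fails for the string motion groups once $n\geq 4$: an explicit iterated commutator lies in the kernel of each unitary representation.

For $n \geq 9$ we prove more generally that no finite-index subgroup of $\PS_n$ has a faithful complex representation by diagonalizable matrices. We apply these results to embedding problems and to automorphism groups of free products. We do not decide whether $\Sigma_n$ is linear.
\end{abstract}

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}

The \emph{string motion group} $\Sigma_n$ is the group of motions of $n$ unknotted, unlinked circles in $\R^3$. Its finite-index subgroup $\PS_n$ of \emph{pure} motions is isomorphic to the group of automorphisms of the free group $F_n=\langle x_1,\ldots,x_n\rangle$ that send each $x_i$ to a conjugate of itself. It contains the pure braid group $P_n$, and it contains $F_n$ as the group of inner automorphisms.

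The two families $P_n$ and $\PS_n$ have much in common. Wilson \cite{Wilson} showed that their cohomology obeys the same constraints: it is representation stable, with characters given by character polynomials of bounded degree. It is natural to ask how far the analogy extends to representations of the groups themselves. The braid groups are linear, by work of Bigelow \cite{Bigelow} and Krammer \cite{Krammer}, and Budney \cite{Budney} showed that the faithful representation they use can be taken to be unitary. Linearity of the string motion groups is a long-standing open problem; see \cite[Problem 15.9]{Kourovka} and \cite{Damiani}.

In this paper we show that no faithful representation of this kind exists for $\PS_n$. All representations are complex and finite-dimensional. We write $(g,h)=ghg^{-1}h^{-1}$ for group commutators, and reserve square brackets for Lie brackets.

\begin{thm}\label{UnitaryIntro} {\bf (Unitary representations are not faithful).}
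Let $n\geq 4$, and let $\rho$ be a unitary representation of a finite-index subgroup of $\PS_n$. For all sufficiently divisible $m\geq 1$, the nontrivial element
$$\big(((x_1^m,x_2^m),x_3^m),x_4^m\big)\in F_n$$
lies in the kernel of $\rho$. In particular, neither $\PS_n$ nor $\Sigma_n$ embeds in a compact Lie group.
\end{thm}

These groups do have many unitary representations with infinite image, since forgetting all but two circles maps $\PS_n$ onto $\PS_2\cong F_2$. Corollary \ref{ThreeLetters} shows that a bound of this type holds in every unitary representation, uniformly in $n$: each simple quotient of the Lie algebra generated by the logarithms of the $\rho(x_i^m)$ involves at most three of the circles.

Our second theorem replaces unitarity by a much weaker condition.

\begin{thm}\label{JordanIntro} {\bf (Faithful representations have Jordan blocks).}
Let $n\geq 9$, let $\Gamma$ be a finite-index subgroup of $\PS_n$, and let $\rho$ be a representation of $\Gamma$ that is injective on $\Gamma\cap F_n$. For all sufficiently divisible $m\geq 1$, there are indices $i_1<\cdots<i_k\leq 9$ such that $\rho(x_{i_1}^m\cdots x_{i_k}^m)$ is not diagonalizable. In particular, $\Gamma$ has no faithful representation by diagonalizable matrices.
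\end{thm}

Neither theorem places any restriction on the dimension of $\rho$. They do, however, fall short of a solution to the linearity problem: our arguments do not exclude a faithful representation in which these products have nontrivial Jordan blocks.

\subsection{Whitehead modules and reflection modules}

After passing to powers and taking logarithms, a representation of $\PS_n$ gives matrices $X_1,\ldots,X_n$ with the following property: conjugating one $X_i$ by $\exp(sX_j)$, and leaving the others alone, does not change the tuple up to simultaneous conjugacy. We call such a tuple a \emph{Whitehead module}. Both theorems rest on two facts about these modules.
\begin{itemize}
\item Suppose that the $X_j$ with $j\in J$ act semisimply, and that $z\notin J$. Consider the module that $X_z$ generates under brackets with the $X_j$. Each of its nontrivial irreducible summands is the \emph{direct} sum of the images of the $X_j$ (Proposition \ref{Adjoint}). We call such modules \emph{reflection modules}.
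\item On a reflection module, each eigenvalue of $\sum_j t_jX_j$ depends on at most two of the variables $t_j$ (Theorem \ref{TwoVariables}).
\end{itemize}
In the unitary case we conclude by examining the largest eigenvalue. For Theorem \ref{JordanIntro} we argue with weights instead, and we obtain the necessary semisimplicity from the theory of nearby cycles, applied to the configuration space of the plane.

\subsection{Some applications}

In Section \ref{SectionApplications} we deduce that for $n\geq 4$ no finite-index subgroup of $\PS_n$ embeds in a braid group or in a right-angled Artin group. We also show that the automorphism group of a free product of eight or more nontrivial groups has no faithful unitary representation.

\subsection{Relationship to earlier work}

\noindent{\bf Nonlinearity. \quad} Formanek--Procesi \cite{FP} proved that $\Aut(F_n)$ is not linear for $n\geq 3$. Bardakov--Mikhailov \cite{BM} extended this to the subgroup $\mathrm{IA}_n$, which contains $\PS_n$. We follow Formanek--Procesi in studying Zariski closures of free subgroups. Their obstruction comes from automorphisms that multiply one generator by another, and these are absent from $\PS_n$. \\

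\noindent{\bf Constructions of representations. \quad} Unitary representations of $\Sigma_n$ describe the statistics of loop-like excitations in three dimensions; see Baez--Wise--Crans \cite{BWC}. For other constructions see K\'ad\'ar--Martin--Rowell--Wang \cite{KMRW} and the survey \cite{Damiani}. \\

\noindent{\bf Borrowed ideas. \quad} The operators $B_{ij}$ in Section \ref{SectionCharPoly} come from the known map from the infinitesimal braid Lie algebra to the Lie algebra of $\PS_n$; see Berceanu--Papadima \cite{BP}. Taking their traces on an eigenspace is an infinitesimal form of Vafa's determinant argument \cite{Vafa}. The one deep input is Theorem \ref{Kashiwara}, which is needed only for Theorem \ref{JordanIntro}.

\section{Background}

\subsection{The pure string motion group}

We use the identification of $\PS_n$ with a subgroup of $\Aut(F_n)$, due to Dahm and Goldsmith \cite{Goldsmith}. This subgroup is generated by the automorphisms $\alpha_{i,j}$, $i\neq j$, where $\alpha_{i,j}$ sends $x_i$ to $x_jx_ix_j^{-1}$ and fixes the other generators; see McCool \cite{McCool}.

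\begin{defn} {\bf (Whitehead systems).} Elements $g_1,\ldots,g_n$ of a group $G$ form a \emph{Whitehead system} if for all $i\neq j$ there is $c_{ij}\in G$ with
$$c_{ij}g_ic_{ij}^{-1}=g_jg_ig_j^{-1},\qquad c_{ij}g_kc_{ij}^{-1}=g_k\quad (k\neq i).$$
\end{defn}

The inner automorphisms $x_1,\ldots,x_n$ form a Whitehead system in $\PS_n$, with $c_{ij}=\alpha_{i,j}$. Subsets and homomorphic images of Whitehead systems are Whitehead systems. So are the powers $g_i^m$, using the elements $c_{ij}^m$. Thus for sufficiently divisible $m$ the $x_i^m$ form a Whitehead system in any given finite-index subgroup of $\PS_n$.

\subsection{Faithfulness and semisimplicity}

\begin{lem}\label{FreeLemma} Let $F$ be a nonabelian free group. A finite intersection of nontrivial normal subgroups of $F$ is a nonabelian free group. If $F$ acts faithfully on $V$, then it acts faithfully on some quotient of any finite invariant filtration of $V$.
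\end{lem}

\begin{proof}[Proof of Lemma \ref{FreeLemma}] A nontrivial normal subgroup of $F$ is nonabelian, and centralizers of nontrivial elements are cyclic. Two nontrivial normal subgroups therefore cannot commute, so they intersect nontrivially. For the second claim, the intersection of the kernels on the quotients acts unipotently on $V$, and so is nilpotent.
\end{proof}

We will freely use the following facts in characteristic zero. A representation is semisimple if and only if the Zariski closure of its image is reductive. Tensor products and duals of semisimple representations of a group or Lie algebra are semisimple. A semisimple representation of a group remains semisimple on a normal subgroup.

\subsection{Nearby cycles}

The next statement is part of a conjecture of Kashiwara. It was proved by Mochizuki \cite{Mochizuki}, and independently by Drinfeld \cite{Drinfeld} in combination with work of Gaitsgory \cite{Gaitsgory}.

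\begin{thm}\label{Kashiwara} {\bf (Semisimplicity of nearby cycles).} Let $f$ be a regular function on a smooth complex quasi-projective variety, and let $\mathcal{F}$ be a semisimple perverse sheaf of complex vector spaces. Filter the nearby cycles $\psi_f\mathcal{F}$ by the monodromy filtration of the logarithm of the unipotent part of the monodromy. Then the associated graded perverse sheaf is semisimple.
\end{thm}

We need only the case where the monodromy is semisimple. The filtration is then trivial, and $\psi_f\mathcal{F}$ is itself semisimple.

\section{Whitehead modules}

Let $I$ be a finite set, whose elements we call \emph{letters}. An \emph{$I$--module} is a finite-dimensional complex vector space $V$ with endomorphisms $X_i$, $i\in I$. We view it as a module over the free Lie algebra on $I$, so that duals and spaces $\Hom(V,V')$ are again $I$--modules. It is \emph{trivial} if every $X_i$ is zero.

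For $J\subseteq I$ we write $V|_J$ for the restricted module, and $R_J\subseteq\End(V)$ for the unital associative algebra generated by the $X_j$, $j\in J$. The free group $F_I$ acts on $V$ by $x_i\mapsto \exp X_i$. We call $V$ \emph{faithful} if this group action is faithful.

\begin{defn} {\bf (Whitehead modules).} An $I$--module $V$ is a \emph{Whitehead module} if for all $i\neq j$ there is $N_{ij}\in\End(V)$ with
$$[N_{ij},X_i]=[X_j,X_i],\qquad [N_{ij},X_k]=0\quad(k\neq i).$$
\end{defn}

In a Whitehead module the $\exp X_i$ form a Whitehead system, with $c_{ij}=\exp N_{ij}$.

\begin{ex} Any module in which only $X_1$ and $X_2$ are nonzero is a Whitehead module: take $N_{12}=X_2$, $N_{21}=X_1$, and all other $N_{ij}=0$. Direct sums and tensor products of Whitehead modules are Whitehead modules.
\end{ex}

\begin{prop}\label{Logs} {\bf (Taking logarithms).} Let $(g_i)_{i\in I}$ be a Whitehead system in $\GL(V)$. For all sufficiently divisible $m$, there is a Whitehead module structure on $V$ such that $\exp X_i=g_i^m$, and such that $X_i$ and $g_i^m$ have the same invariant subspaces. If the $g_i$ are unitary, the $X_i$ can be taken skew-Hermitian.
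\end{prop}

\begin{proof}[Proof of Proposition \ref{Logs}] Choose $m$ so that the Zariski closure $A_j$ of each $\langle g_j^m\rangle$ is connected. As $A_j$ is abelian, $g_j^m=\exp X_j$ for some $X_j\in\mathrm{Lie}(A_j)$. In the unitary case $A_j$ is the complexification of a compact torus containing $g_j^m$, and we take $X_j$ tangent to that torus. The operators $X_j$ and $g_j^m$ have the same invariant subspaces and the same centralizer.

Let $A_{ij}\subseteq \GL(V)^2$ be the Zariski closure of the cyclic group generated by the pair of matrices $g_j^m$, $c_{ij}^m$. If a point of $A_{ij}$ has coordinates $g$ and $c$, then $c$ commutes with $g_k$ for $k\neq i$, and $g^{-1}c$ commutes with $g_i$. The projection $A_{ij}\to A_j$ is onto, so $X_j$ lifts to an element of $\mathrm{Lie}(A_{ij})$. Its second coordinate is the required $N_{ij}$.
\end{proof}

\begin{lem}\label{Closure} If $V$ is a Whitehead module, then so are $V|_J$, $V^*$, $\End(V)$, and every composition factor of $V$.
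\end{lem}

\begin{proof}[Proof of Lemma \ref{Closure}] Only the last claim needs proof. The derivation $[N_{ij},-]$ of $R_I$ generates a connected group of automorphisms, which must fix each of the finitely many maximal two-sided ideals. It therefore descends to the quotient $\End(M)$ of $R_I$ for each composition factor $M$. Every derivation of $\End(M)$ is inner.
\end{proof}

\begin{lem}\label{Cancel} {\bf (Cancellation).} Let $M$ be an irreducible Whitehead module, let $y$ be a letter with $X_y\neq0$, and let $r\in R:=R_{I\setminus\{y\}}$. If $rX_y=0$ or $X_yr=0$, then $r=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Cancel}] Suppose $rX_y=0$. For $k\neq y$ the operator $N_{yk}$ commutes with $r$, so
$$0=[N_{yk},rX_y]=r[X_k,X_y]=rX_kX_y.$$
By induction $rRX_y=0$. The span of $RX_yM$ is a nonzero submodule, so it equals $M$, and $r=0$.

If $X_yr=0$, then similarly $X_yRr=0$. The span of $RrM$ is then a submodule killed by $X_y$, so it is zero.
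\end{proof}

\subsection{Reflection modules}

For an $I$--module $M$, put $E_i=\bigcap_{j\neq i}\ker X_j$, and consider the condition
\begin{equation}\label{R}
M=\ker X_i+E_i\qquad\text{for every }i\in I.
\end{equation}
This condition passes to quotients, to direct summands, and to restrictions $M|_J$.

\begin{defn} {\bf (Reflection modules).} A \emph{reflection module} is a nontrivial irreducible Whitehead module that satisfies \eqref{R}.
\end{defn}

We write $X(t)=\sum_{i\in I}t_iX_i$, where the $t_i$ are independent variables.

\begin{lem}\label{Det} Let $M$ be a reflection module. Then $M=\bigoplus_i E_i=\bigoplus_i X_iM$, and
$$\det X(t)=c\prod_i t_i^{\rank X_i}\qquad\text{for some }c\neq 0.$$
The dual $M^*$ is also a reflection module.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Det}] No nonzero vector is killed by all the $X_i$. Hence $X_i$ is injective on $E_i$, and the sum of the $E_i$ is direct. Given $v\in M$, choose $v_i\in E_i$ with $X_iv_i=X_iv$. Then $v-\sum v_i$ is killed by every $X_i$, so $M=\bigoplus E_i$.

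The nonzero submodule $\sum X_iM$ equals $M$, and $\dim X_iM=\dim E_i$, so this sum is also direct. The operator $X(t)$ maps $E_i$ to $X_iM$ by $t_iX_i$, which gives the determinant. Finally, condition \eqref{R} for $M^*$ says that $X_iM\cap\sum_{j\neq i}X_jM=0$.
\end{proof}

The next proposition is our source of reflection modules.

\begin{prop}\label{Adjoint} {\bf (The module generated by an extra letter).} Let $V$ be a Whitehead $I$--module, let $J\subset I$, and let $z\in I\setminus J$. Suppose that $V|_J$ is semisimple. Then the $J$--submodule $W\subseteq\End(V)$ generated by $X_z$ is a direct sum of trivial modules and reflection modules.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Adjoint}] Fix $i\in J$. Let $C\subseteq\End(V)$ be the centralizer of $X_i$, and let $C'$ be the common centralizer of the $X_j$ with $j\in J\setminus\{i\}$. Then
$$X_z=(X_z-N_{iz})+N_{iz}\in C+C'.$$
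For $j\in J$, the operator $N_{zj}$ commutes with every $X_k$, $k\in J$. Bracketing with it therefore preserves $C+C'$, and
$$\big[N_{zj},[X_{k_1},\ldots[X_{k_r},X_z]\ldots]\big]=[X_{k_1},\ldots[X_{k_r},[X_j,X_z]]\ldots]$$
for all $k_1,\ldots,k_r\in J$. By induction on $r$, we get $W\subseteq C+C'$.

Since $\End(V)|_J$ is semisimple, there is a $J$--equivariant projection onto $W$. It maps $C$ into $W\cap C$ and $C'$ into $W\cap C'$. Thus $W$ satisfies \eqref{R}. So do its irreducible summands, and these are Whitehead modules by Lemma \ref{Closure}.
\end{proof}

\section{The characteristic polynomials} \label{SectionCharPoly}

For an $I$--module $M$, let $\chi_M=\det(T-X(t))\in\C[t][T]$. This polynomial is homogeneous, and we take its irreducible factors to be monic in $T$. The \emph{support} of a factor is the set of letters $i$ such that $t_i$ occurs in it.

Let $K$ be an algebraic closure of $\C(t)$. The \emph{eigenvalues of $M$} are the roots of $\chi_M$ in $K$. The support $\supp\mu$ of an eigenvalue $\mu$ is the support of its minimal polynomial $p$. The derivations $\partial_i=\partial/\partial t_i$ extend uniquely to $K$. Differentiating $p(\mu)=0$ shows that
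$$\supp\mu=\{i\mid\partial_i\mu\neq0\}\qquad\text{and}\qquad \sum_i t_i\,\partial_i\mu=\mu.$$

\begin{thm}\label{TwoVariables} {\bf (Eigenvalues depend on at most two variables).} Every eigenvalue of a reflection module has support of size one or two.
\end{thm}

\begin{proof}[Proof of Theorem \ref{TwoVariables}] Let $\mu$ be an eigenvalue of the reflection module $M$, with minimal polynomial $p$. By Lemma \ref{Det}, $p|_{T=0}$ is a nonzero multiple of a monomial of positive degree. So $\supp\mu$ is nonempty, and $\mu$ is invertible in $\C[t^{\pm1}][\mu]$. We may assume that $I=\{1,\ldots,n\}$ with $n\geq3$, and that $t_1$ divides $p|_{T=0}$. \\

\noindent{\bf Step 1: A sum over pairs. \quad} The operator $X_j-\sum_{i\neq j}N_{ij}$ commutes with every $X_k$, so it is a scalar. After adding scalars to the $N_{ij}$, we may assume that it is zero. Put $B_{ij}=t_jN_{ij}+t_iN_{ji}$. Then
$$\sum_{i<j}B_{ij}=X(t),\qquad [B_{ij},X(t)]=t_it_j\big([X_j,X_i]+[X_i,X_j]\big)=0.$$
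Each $B_{ij}$ thus preserves the generalized $\mu$--eigenspace of $X(t)$ in $M\otimes K$. Let $f_{ij}$ be the average of its eigenvalues on that space. Taking traces gives
$$\mu=\sum_{i<j}f_{ij},\qquad\text{with $f_{ij}$ integral over }\C[t_i,t_j].$$

\noindent{\bf Step 2: Only pairs containing the letter $1$ are needed. \quad} Let $\cO$ and $\cO'$ be the integral closures in $K$ of $\C[t_1,\ldots,t_n]$ and $\C[t_2,\ldots,t_n]$. The prime ideal $(t_1,T)$ of $\C[t][T]$ contains $p$. By lying-over, some prime $\mathfrak p$ of $\cO$ above $(t_1)$ contains $\mu$.

The map $\cO'\to\cO/\mathfrak p$ is injective, because its kernel lies over the zero ideal of $\C[t_2,\ldots,t_n]$. It is surjective, because each element of the domain $\cO/\mathfrak p$ satisfies a monic polynomial over $\C[t_2,\ldots,t_n]$, and that polynomial splits over $\cO'$. We obtain a ring retraction $r:\cO\to\cO'$ with $r(t_1)=r(\mu)=0$. It fixes $f_{ij}$ when $i,j\neq1$, so
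$$\mu=\mu-r(\mu)=\sum_{j=2}^n h_j,\qquad h_j:=f_{1j}-r(f_{1j}).$$
Here $r(f_{1j})$ is integral over $\C[t_j]$, so $h_j$ is integral over $\C[t_1,t_j]$. \\

\noindent{\bf Step 3: Only one such pair is needed. \quad} Let $k$ be the algebraic closure of $\C(t_1)$ in $K$. Each ring $S_j=k[t_j^{\pm1},h_j]$ is the coordinate ring of an irreducible affine curve over $k$. The ring $S=S_2\otimes_k\cdots\otimes_kS_n$ is a domain of dimension $n-1$. Its image in $K$ has transcendence degree $n-1$ over $k$, so $S\to K$ is injective. Hence $\mu=\sum h_j$ is a nowhere vanishing function on the product of these curves.

A nonconstant function on an irreducible curve takes all but finitely many values in $k$. If two of the $h_j$ were nonconstant, then $\sum h_j$ would have a zero. So at most one $h_j$ lies outside $k$, and $\mu$ is algebraic over some $\C(t_1,t_j)$.
\end{proof}

\begin{cor}\label{Linking} Let $\mu$, $\nu$, and $\mu-\nu$ each be an eigenvalue of some reflection $I$--module. If $\supp\mu=\{i,j\}$ has size two, then $\nu$ and $\mu-\nu$ have support contained in $\{i,j\}$.

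Moreover, an eigenvalue $\mu$ of a reflection module with support $\{i\}$ equals $ct_i$ for some $c\in\C^*$, and one with two-element support $\{i,j\}$ satisfies $\partial_i\partial_j\mu\neq0$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{Linking}] We start with the second part. An irreducible homogeneous polynomial in $T$ and $t_i$ is linear. Suppose next that $\supp\mu=\{i,j\}$ and $\partial_i\partial_j\mu=0$. Then $\partial_i\mu$ is killed by all $\partial_k$ with $k\neq i$, and also by $\sum t_k\partial_k$, so it is constant. The same holds for $\partial_j\mu$. Hence $\mu=at_i+bt_j$ with $ab\neq0$, contrary to Lemma \ref{Det}.

For the first part, $\partial_i\partial_j$ is nonzero on $\mu$, and so on one of $\nu$ and $\mu-\nu$. By Theorem \ref{TwoVariables} that one has support $\{i,j\}$. The claim for the other follows by subtraction.
\end{proof}

We call eigenvalues of the form $ct_i$ \emph{linear}.

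\section{Unitary representations}

Multiplying all the $X_i$ by $\sqrt{-1}$ does not affect submodules, the Whitehead property, or condition \eqref{R}. In the next proposition we may therefore work with Hermitian operators in place of skew-Hermitian ones.

\begin{prop}\label{Hermitian} Let $M$ be a reflection module on three letters, with each $X_i$ Hermitian. Then some $X_i$ is zero.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Hermitian}] Suppose that all three are nonzero. Choose $u\in\R^3$ such that, for each of the polynomials $\chi_M$ and $\chi_M|_{t_z=0}$, the product of its distinct irreducible factors has simple roots at $t=u$. This excludes only a proper algebraic subset of $\R^3$.

Let $\lambda$ be the largest eigenvalue of $X(u)$, and let $E$ be its eigenspace. Then $\lambda$ is a root of a unique irreducible factor $p$ of $\chi_M$, and $\dim E$ is the multiplicity $e$ of that factor. By Theorem \ref{TwoVariables}, some letter $z$ is not in the support of $p$.

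For any such $z$ and all small real $s$, the largest eigenvalue of $X(u)+sX_z$ is still $\lambda$. So $\lambda-X(u)-sX_z$ is positive semidefinite. Let $v\in E$. Using both signs of $s$, we find that $\langle X_zv,v\rangle=0$. Then $v$ is a null vector of this semidefinite operator, and so lies in its kernel. Hence
$$X_zE=0\qquad\text{for every $z$ outside the support of $p$.}$$

If $p$ has support $\{i\}$, then $X_i$ acts on $E$ by a scalar and the other two operators kill $E$. So $E=M$, a contradiction.

Suppose that $p$ has support $\{i,j\}$, and let $z$ be the third letter. The operator $X'=u_iX_i+u_jX_j$ acts on $E$ by $\lambda$. A factor of $\chi_M$ involving $t_z$ involves at most one of $t_i$ and $t_j$, so $p$ does not divide its specialization at $t_z=0$. Thus $p$ has multiplicity exactly $e$ in $\chi_M|_{t_z=0}$, and $E$ is the whole $\lambda$--eigenspace of $X'$. The orthogonal projection $r$ onto $E$ is then a polynomial in $X'$, and $X_zr=0$. This contradicts Lemma \ref{Cancel}.
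\end{proof}

\begin{thm}\label{Unitary} {\bf (A law for unitary Whitehead systems).} Let $g_1,\ldots,g_4$ be unitary operators that form a Whitehead system in $\GL(V)$. For all sufficiently divisible $m$,
$$\big(((g_1^m,g_2^m),g_3^m),g_4^m\big)=1.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{Unitary}] Choose skew-Hermitian $X_i$ as in Proposition \ref{Logs}, and let $J=\{1,2,3\}$. Then $V|_J$ is semisimple, and the $X_j$ act on $\End(V)$ by operators that are skew-Hermitian for the Hilbert--Schmidt inner product. Let $W$ be the $J$--module generated by $X_4$. By Propositions \ref{Adjoint} and \ref{Hermitian}, each irreducible summand of $W$ is killed by one of $X_1,X_2,X_3$. So $((g_1^m,g_2^m),g_3^m)$ acts trivially on $W$. In particular it commutes with $X_4$, and hence with $g_4^m$.
\end{proof}

Theorem \ref{UnitaryIntro} follows by applying Theorem \ref{Unitary} to the images of suitable powers of $x_1,\ldots,x_4$.

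\begin{cor}\label{ThreeLetters} {\bf (Simple quotients involve at most three letters).} Let $V$ be a Whitehead $I$--module with each $X_i$ skew-Hermitian, and let $\mathfrak h$ be the Lie algebra that the $X_i$ generate. At most three of the $X_i$ have nonzero image in any simple quotient of $\mathfrak h$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{ThreeLetters}] Suppose that four of the $X_i$ survive in a simple quotient $\mathfrak s$. For $J\subseteq I$, let $\mathfrak b_J\subseteq\mathfrak s$ be the span of the Lie monomials whose set of letters is exactly $J$. Suppose $|J|\leq3$ and $\mathfrak b_J$ commutes with all $X_z$, $z\notin J$. Then $\mathfrak b_J$ is an ideal with nonzero centralizer, so it vanishes.

By the proof of Theorem \ref{Unitary}, this applies whenever $|J|=3$. It then applies whenever $|J|=2$, because $[X_z,\mathfrak b_J]\subseteq\mathfrak b_{J\cup\{z\}}=0$. So $\mathfrak s$ is abelian, a contradiction.
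\end{proof}

\section{Representations by diagonalizable matrices}

Theorem \ref{JordanIntro} follows in the same way from the next result.

\begin{thm}\label{Jordan} Let $g_1,\ldots,g_9$ be a Whitehead system in $\GL(V)$ that freely generates a free group. For all sufficiently divisible $m$, some product $g_{i_1}^m\cdots g_{i_k}^m$ with $i_1<\cdots<i_k$ is not diagonalizable.
\end{thm}

The proof has four steps. In Step 1 we convert diagonalizability into semisimplicity. In Step 2 we show that $\Hom(Q,P)$ rarely contains a reflection module when $P$ and $Q$ are reflection modules. In Step 3 we turn this into a relation in the free group. In Step 4 we deduce that certain reflection modules are never faithful.

\subsection{Semisimplicity of free factors}

\begin{prop}\label{Hodge} {\bf (Step 1: From one element to a free factor).} Let $g_1,\ldots,g_n$ be a Whitehead system in $\GL(V)$ that generates an irreducible group, and let $1\leq k<n$. If $g_1\cdots g_k$ is diagonalizable, then $\langle g_1,\ldots,g_k\rangle$ acts semisimply on $V$.
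\end{prop}

\begin{proof}[Proof of Proposition \ref{Hodge}] Define $\rho:F_n\to\GL(V)$ by $\rho(x_i)=g_i$. Its isomorphism class is fixed by each $\alpha_{i,j}$, and hence by $\PS_n$. By Schur's lemma the intertwiners define a homomorphism $c:\PS_n\to\PGL(V)$ that extends the projectivization of $\rho$.

Let $\Conf_{n+1}$ be the space of tuples $(z_0,\ldots,z_n)$ of distinct points of $\C$. Its fundamental group $P_{n+1}$ has the normal subgroup $\pi_1(\C\setminus\{z_1,\ldots,z_n\},z_0)$. Take a base configuration in which a small disc contains exactly the points $z_0,\ldots,z_k$. Choose a free basis $x_1,\ldots,x_n$ of loops around the punctures as follows. The first $k$ loops lie in the disc. The others leave the disc along a common arc, and the boundary circle, joined to $z_0$ by this arc, represents $x_1\cdots x_k$.

Conjugation on this subgroup gives a map $P_{n+1}\to\PS_n$, and hence an action of $P_{n+1}$ on $\End(V)$. The preimage in $\GL(V)$ of the image of $P_{n+1}$ is irreducible, so this action is semisimple.

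Let $\tau\in P_{n+1}$ be the full twist of the disc. It fixes $x_1,\ldots,x_k$ and conjugates the other generators by $(x_1\cdots x_k)^{\pm1}$. Let $\tilde c\in\GL(V)$ lift $c(\tau)$, and let $g=(g_1\cdots g_k)^{\pm1}$, with the same sign. Then $\tilde c$ commutes with $g_1,\ldots,g_k$, and $g^{-1}\tilde c$ commutes with $g_{k+1},\ldots,g_n$. Since $g$ is diagonalizable and commutes with $\tilde c$, the operators $\tilde c$ and $g^{-1}\tilde c$ have the same unipotent part. This part commutes with every $g_i$, so it is the identity. Thus $\tau$ acts semisimply on $\End(V)$.

Now write $z_j=z_0+\varepsilon w_j$ for $0\leq j\leq k$, where $w_0=0$ and $w_1=1$. Let $\mathcal X$ be the open set in affine space with coordinates
$$(z_0,\varepsilon,w_2,\ldots,w_k,z_{k+1},\ldots,z_n)$$
on which the $w_j$ are distinct, and $z_{k+1},\ldots,z_n$ are distinct from each other and from all $z_0+\varepsilon w_j$. The locus $\varepsilon\neq0$ is $\Conf_{n+1}$. The locus $\varepsilon=0$ is the smooth divisor $D=Y\times\Conf_{n-k+1}$, where $Y$ is the space of the $w_j$.

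Apply Theorem \ref{Kashiwara} to the function $\varepsilon$ and the intermediate extension of the local system $\End(V)$. Up to shift, the nearby cycles form the local system on $D$ obtained by lifting loops to a small nonzero value of $\varepsilon$, and their monodromy is $\tau$. So $\pi_1(D)$ acts semisimply on $\End(V)$, and so does its normal subgroup $\pi_1(Y)$.

The group of pure braids in the disc is $P_{k+1}=\langle\tau\rangle\times\pi_1(Y)$, and it therefore acts semisimply. So does its normal subgroup $\langle x_1,\ldots,x_k\rangle$. The unipotent radical of the Zariski closure of $\langle g_1,\ldots,g_k\rangle$ thus acts trivially on $\End(V)$, and so is trivial.
\end{proof}

\subsection{Maps between reflection modules}

\begin{lem}\label{Weights} {\bf (Step 2: Submodules of $\Hom(Q,P)$).} Let $P$ and $Q$ be reflection $J$--modules. Suppose that one of the following holds.
\begin{enumerate}
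\item[(a)] $P$ has two eigenvalues with disjoint two-element supports.
\item[(b)] All eigenvalues of $P$ and $Q$ are linear, and at least two of the $X_j$ are nonzero on $P$.
\end{enumerate}
Then neither $\Hom(Q,P)$ nor $\Hom(P,Q)$ contains a reflection module.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Weights}] The hypotheses are preserved by duality, and $\Hom(P,Q)\cong\Hom(Q^*,P^*)$. So it suffices to rule out a reflection module $M\subseteq\Hom(Q,P)$. In case (b) the eigenvalues of $M$ are differences of linear eigenvalues, and so they are linear by Corollary \ref{Linking}.

Let $L$ be the smallest algebraic subgroup of $\GL(P\oplus Q)$ whose Lie algebra contains the $X_j$. It is connected and reductive, and $P$, $Q$, $M$ are irreducible $L$--modules. Extend scalars to $K$, and choose a maximal torus whose Lie algebra contains the semisimple part of $X(t)$. For a weight $\lambda$, let $\bar\lambda\in K$ be its value on this semisimple part. The map $\lambda\mapsto\bar\lambda$ is additive, and it takes the weights of each module onto its eigenvalues.

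We first claim:
\begin{quote}
$(*)$ If $\lambda$ and $\nu$ are the highest weights of $P$ and $Q$ for the same Weyl chamber, then $\lambda-\nu$ is a weight of $M$.
\end{quote}
Indeed, let $v\in Q$ be a highest weight vector. The subspace $Mv\subseteq P$ is nonzero, since $v$ generates $Q$. It is stable under the Borel subgroup, so it contains a highest weight vector of $P$. This proves $(*)$.

In case (a), let $S=\{i,j\}$ and $S'=\{k,l\}$ be the two supports, and put $\delta=\partial_i\partial_j$ and $\delta'=\partial_k\partial_l$. In case (b), Lemma \ref{Det} shows that $P$ has eigenvalues with distinct supports $S=\{i\}$ and $S'=\{k\}$; put $\delta=\partial_i$ and $\delta'=\partial_k$. Choose $\Q$--linear maps $\theta,\theta':K\to\Q$ such that the functionals
$$\ell(\lambda)=\theta(\delta\bar\lambda),\qquad \ell'(\lambda)=\theta'(\delta'\bar\lambda)$$
each have maximum $1$ on the weights of $P$. For a weight $\lambda$ of $P$, $Q$, or $M$, if $\ell(\lambda)\neq0$ then $\supp\bar\lambda=S$, and if $\ell'(\lambda)\neq0$ then $\supp\bar\lambda=S'$. In particular
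\begin{equation}\label{Axes}
\ell(\lambda)\,\ell'(\lambda)=0.
\end{equation}

Consider the chambers whose closures contain $\ell+\ell'$. For each of them, the highest weight of $P$ maximizes $\ell+\ell'$, so $(\ell,\ell')$ takes the value $(1,0)$ or $(0,1)$ on it. Both values occur, as we see by perturbing $\ell+\ell'$ towards $\ell$ or towards $\ell'$. Any two of these chambers are joined by a sequence of such chambers in which consecutive ones share a wall. So there is a chamber with a simple root $\alpha$ such that the highest weight $\lambda$ of $P$ has value $(1,0)$, while $\lambda'=s_\alpha\lambda$ has value $(0,1)$.

Write $\lambda'=\lambda-a\alpha$. If $a\geq2$, the weight $\lambda-\alpha$ would violate \eqref{Axes}. Hence $a=1$, $\ell(\alpha)=1$, and $\ell'(\alpha)=-1$.

Let $\nu$ and $\nu'=s_\alpha\nu=\nu-b\alpha$ be the highest weights of $Q$ for this chamber and its reflection; here $b\geq0$. By $(*)$, both $\lambda-\nu$ and $\lambda'-\nu'$ are weights of $M$. It follows that
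$$\supp\bar\nu,\ \supp(\bar\lambda-\bar\nu)\subseteq S\qquad\text{and}\qquad \supp\bar\nu',\ \supp(\bar\lambda'-\bar\nu')\subseteq S'.$$
In case (a) this is Corollary \ref{Linking}. In case (b) it holds because all the eigenvalues involved are linear.

Supports are nonempty, and $S\cap S'=\varnothing$. So $b\neq0$, since otherwise $\nu=\nu'$. Likewise $b\neq1$, since otherwise $\lambda-\nu=\lambda'-\nu'$. Thus $b\geq2$. We have $\ell'(\nu)=0$ and $\ell(\nu')=0$, so $\ell(\nu)=b$. Then $\nu-\alpha$ is a weight of $Q$ with value $(b-1,1)$, contrary to \eqref{Axes}.
\end{proof}

\subsection{Reflection modules are not faithful}

Call an $I$--module $U$ \emph{totally semisimple} if $U|_J$ is semisimple for every $J\subseteq I$. This property passes to restrictions, to submodules, and to $\End(U)$. If $U$ is a totally semisimple reflection module, then so is every nontrivial irreducible summand of every $U|_J$.

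\begin{lem}\label{Relation} {\bf (Step 3: A relation in the free group).} Let $I=J'\sqcup\{y,z\}$ with $|J'|\geq2$, and let $J=J'\cup\{y\}$. Let $U$ be a totally semisimple reflection $I$--module, and decompose $U|_J$ into irreducible summands. Call a summand \emph{good} if $F_{J'}$ acts faithfully on it. Suppose that neither $\Hom(Q,P)$ nor $\Hom(P,Q)$ contains a reflection module whenever $P$ is good and $Q$ is nontrivial. Then $U$ is not faithful.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Relation}] We may assume $X_y\neq0$. Let $e$ be the projection onto the sum of the nontrivial summands, and $f$ the projection onto the sum of the good ones. By Proposition \ref{Adjoint}, each block of $X_z$ generates a sum of trivial and reflection $J$--modules. The hypothesis therefore implies that $fX_ze$ and $eX_zf$ commute with $R_J$.

Let $\mathfrak a$ be the two-sided ideal $\{a\in R_{J'}\mid a=fa\}$ of $R_{J'}$. Since $X_y=eX_y=X_ye$, for $a,b\in\mathfrak a$ we have
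\begin{align*}
aX_zbX_y&=a(fX_ze)bX_y=ab(fX_ze)X_y=abX_zX_y,\\
X_yaX_zb&=X_ya(eX_zf)b=X_y(eX_zf)ab=X_yX_zab.
\end{align*}
Lemma \ref{Cancel} gives $a[X_z,b]=0$ and $[X_z,a]b=0$. So $X_z$ commutes with $\mathfrak a^2$.

By Lemma \ref{FreeLemma}, there are noncommuting elements $g,h\in F_{J'}$ that act trivially on all summands that are not good. As operators, $g-1$ and $h-1$ lie in $\mathfrak a$, and so
$$(g,h)-1=[g-1,h-1]\,g^{-1}h^{-1}\in\mathfrak a^2.$$
Thus the nontrivial element $((g,h),x_z)$ of $F_I$ acts trivially on $U$.
\end{proof}

\begin{prop}\label{Eight} {\bf (Step 4: Eight letters suffice).} A totally semisimple reflection module on eight letters is not faithful.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Eight}] We first observe:
\begin{quote}
$(**)$ A totally semisimple reflection module on four letters whose eigenvalues are all linear is not faithful.
\end{quote}
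Indeed, in the notation of Lemma \ref{Relation}, each good summand $P$ and nontrivial summand $Q$ satisfy hypothesis (b) of Lemma \ref{Weights}.

Now take eight letters, so that $|J'|=6$. By Lemmas \ref{Weights} and \ref{Relation}, it suffices to show that every good summand $P$ satisfies hypothesis (a). By Lemma \ref{FreeLemma}, $P|_{J'}$ has a faithful irreducible summand $P'$.

Suppose that no two of the two-element supports occurring in $\chi_{P'}$ are disjoint. Then we can delete two letters from $J'$ so that the remaining set $I_0$ contains no such support. Setting the deleted variables to zero turns each irreducible factor of $\chi_{P'}$ into a homogeneous polynomial in $T$ and at most one $t_i$. A faithful irreducible summand of $P'|_{I_0}$ then has only linear eigenvalues, contrary to $(**)$.

So $\chi_{P'}$ has two irreducible factors with disjoint two-element supports. Each divides the specialization at $t_y=0$ of some irreducible factor of $\chi_P$. By Theorem \ref{TwoVariables}, that factor of $\chi_P$ has the same support. Hence $P$ satisfies (a).
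\end{proof}

\begin{proof}[Proof of Theorem \ref{Jordan}] Choose $m$ and $X_1,\ldots,X_9$ as in Proposition \ref{Logs}, and suppose that all the products are diagonalizable. The module $V$ is faithful. By Lemmas \ref{FreeLemma} and \ref{Closure}, it has a composition factor $V_1$ that is a faithful Whitehead module.

On $V_1$, the operators $X_i$ and $\exp X_i$ still have the same invariant subspaces, and the products are still diagonalizable. Applying Proposition \ref{Hodge} to each subset of letters shows that $V_1$ is totally semisimple.

Let $J=\{1,\ldots,8\}$, and let $W\subseteq\End(V_1)$ be the $J$--module generated by $X_9$. An element of $F_J$ that acts trivially on $W$ commutes with $\exp X_9$ on $V_1$, so it is trivial. Hence $W$ is faithful, and it has a faithful irreducible summand. By Proposition \ref{Adjoint} this summand is a totally semisimple reflection module. This contradicts Proposition \ref{Eight}.
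\end{proof}

\section{Some applications} \label{SectionApplications}

\subsection{Embeddings of the string motion groups}

Some groups are known to be linear because they virtually embed in braid groups or in right-angled Artin groups. This route is closed for the string motion groups.

\begin{cor}\label{Embeddings} Let $n\geq4$. No finite-index subgroup of $\Sigma_n$ embeds in a compact Lie group, a braid group, or a right-angled Artin group.
\end{cor}

\begin{proof}[Proof of Corollary \ref{Embeddings}] By Theorem \ref{UnitaryIntro}, it suffices to know that each target has a faithful unitary representation. For compact Lie groups this is the Peter--Weyl theorem. The Lawrence--Krammer representation of a braid group is faithful \cite{Bigelow, Krammer}, and it is unitary for suitable algebraically independent values of its two parameters \cite{Budney}. Every right-angled Artin group embeds in a braid group, by a theorem of Kim--Koberda \cite{KK}.
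\end{proof}

\subsection{Automorphisms of free products}

Among the generalizations of $\PS_n$ discussed by Wilson \cite{Wilson} are the automorphism groups of free products. Our results apply to them even when the factors are finite.

\begin{cor}\label{FreeProducts} Let $G$ be a free product of $r$ nontrivial groups. If $r\geq8$, then $\Aut(G)$ has no faithful unitary representation. If $r\geq18$, it has no faithful representation by diagonalizable matrices.
\end{cor}

\begin{proof}[Proof of Corollary \ref{FreeProducts}] Let $n$ be $4$ or $9$, respectively. Write $G=A_1*\cdots*A_n$, where each $A_i$ is a free product of at least two of the factors. Choose $a_i\in A_i$ of infinite order. Since $G$ has trivial center, the inner automorphisms by the $a_i$ freely generate a free group. They form a Whitehead system, where $c_{ij}$ conjugates $A_i$ by $a_j$ and fixes the other $A_k$. Now apply Theorems \ref{Unitary} and \ref{Jordan}.
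\end{proof}

\subsection{Open problems}

The free group $\PS_2$ has faithful unitary representations, so Theorem \ref{UnitaryIntro} leaves one case undecided.

\begin{prob} Does $\PS_3$ have a faithful unitary representation? \end{prob}

In the proof of Theorem \ref{Jordan}, diagonalizability was used only to show that $V_1$ is totally semisimple. A positive answer to the next question would therefore show that $\Sigma_n$ is not linear over $\C$ for $n\geq9$.

\begin{prob} Is every irreducible Whitehead module totally semisimple? \end{prob}

\end{document}
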